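\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R^2}
\newcommand{\Hd}{\mathcal H^1}
\newcommand{\Lb}{\mathcal L^2}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{remark}{Remark}

\title{Stretching and total variation denoising in $l^1$ anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\L}asica, Moll and Mucha proved that $l^1$-anisotropic total variation denoising
and the associated gradient flow preserve functions that are piecewise constant
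on a rectangular grid, and that both solutions are given by finite algorithms.
We give a short proof. If one column of the grid is stretched in two opposite
ways, the mean of the two resulting energies is at most the original energy. The
unique minimizer is therefore invariant under all such stretchings, and so it is
constant on cells. This step uses only the definition of total variation and a
change of variables. The algorithms and the description of the flow then follow
from the subgradient inequality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The model of Rudin, Osher and Fatemi \cite{ROF} restores a noisy image $u_0$ by
balancing total variation against a quadratic fidelity term. Esedo\={g}lu and
Osher \cite{EO} proposed to measure the gradient in a norm adapted to the
geometry of the image. When edges are horizontal and vertical, the natural norm
is $|x|_1=|x_1|+|x_2|$. Writing $TV_1$ for the corresponding total variation in
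a planar domain $\Omega$, one arrives at the problem
\begin{equation}\label{min}
 \min_{u\in L^2(\Omega)}\E(u),\qquad
 \E(u)=TV_1(u)+\frac1{2\lambda}\int_\Omega(u-u_0)^2\dd\Lb,
\end{equation}
with $\lambda>0$, and at the gradient flow
\begin{equation}\label{flow}
 u_t\in-\partial TV_1(u),\qquad u(0)=u_0 .
\end{equation}

Suppose that $\Omega$ is a rectilinear polygon and that $u_0$ is piecewise
constant on rectangles ($PCR$). {\L}asica, Moll and Mucha
\cite[Theorems 5 and 7]{LMM} showed that the solutions of both problems are then
$PCR$ on the grid of $u_0$, and they described them as follows.
\begin{itemize}
 \item The level sets of the minimizer are found one at a time, from the top
 down. Each is the largest minimizer of a Cheeger quotient over a finite family
 of polygons.
 \item The flow is affine in time between finitely many merging times, after
 which it is constant. Its velocity is found from similar Cheeger problems.
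\end{itemize}
Their proof reduces arbitrary sets of finite perimeter to grid polygons by
smoothing, squaring and aligning. It then constructs calibrating vector fields,
using regularity results for the fields whose divergence has least norm.

Here we prove these statements by a different route. Between two consecutive
vertical grid lines, neither the domain nor the datum depends on $x_1$. Let us
reparametrize $x_1$ in this column. The horizontal variation of a function does
not change. Its vertical variation and the fidelity term are both weighted by the
Jacobian, so they depend on it \emph{linearly}. The two Jacobians $1+\psi'$ and
$1-\psi'$ average to $1$. Hence both deformations of a minimizer are minimizers,
and uniqueness forces the minimizer to be independent of $x_1$ in the column.
Section \ref{stretch} contains the complete argument.

The simplest earlier proof that we know is due to Kirisits, Scherzer and
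Setterqvist \cite{KSS}; see also \cite{KS}. It covers the preservation of $PCR$
by \eqref{min} in any dimension, and does not treat the algorithm or the flow.
It passes to the dual problem and shows that averaging over cells maps
$\partial TV_1(0)$ into itself. This takes three lemmas: averaged divergences are
identified with divergences of piecewise affine fields, these are cut off near
the boundary, and the result is mollified. Giga, van Gennip and Okamoto
\cite{GGO} use a projection that does not increase the energy to identify the
flow with a graph flow, for uniform grids on the torus. Stretching needs no dual
problem, projection or approximation, because a diffeomorphism takes smooth test
fields to smooth test fields. For the same reason it applies without change to
nonconvex polygons and to the whole plane.

Several ideas below have precedents. Valkonen \cite{V}, and later Chambolle and
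{\L}asica \cite{CL}, compared a minimizer with two opposite deformations of itself
in order to study its jump set. The aligning step in \cite[Lemma 2]{LMM} slides
edges of a polygon, and our stretching can be seen as sliding all level lines at
once. We have not found it used to prove preservation of $PCR$. Once the solution
is known to be $PCR$, we adapt familiar finite-dimensional arguments. The
decomposition into level sets goes back to Fujishige \cite{F}; see \cite{CD} for
total variation. The piecewise affine structure of discrete flows appears in
\cite{BGMEC} and \cite[Proposition 4.2]{KSSgraph}, and the role of the subgradient
of least norm is classical \cite{B}. We prove what we need of these facts.

One statement requires a correction. The bound on the stopping time of the flow
in the arXiv version of \cite[Theorem 7]{LMM} fails by a factor of two in
Example \ref{ex}. We prove the bound \eqref{time}, which is attained in that
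example.

Section \ref{prelim} fixes notation and records one lemma on subgradients.
Section \ref{stretch} proves that the minimizer is $PCR$. Sections \ref{mini} and
\ref{evol} describe the solutions of \eqref{min} and \eqref{flow}, and section
\ref{plane} treats the whole plane. We close with an example and some conclusions.

\section{Notation and preliminaries}\label{prelim}

\subsection{Rectilinear polygons}
A \emph{grid} $G$ is a finite set of horizontal and vertical lines. Its
\emph{cells} are the closures of the components of $\RR\setminus\bigcup G$. Until
section \ref{plane}, $\Omega$ is the interior of a nonempty union of bounded
cells, and only cells contained in $\overline\Omega$ are considered. We write
$\F(G)$ for the finite family of nonempty unions of cells, and $PCR_G$ for the
space of functions in $L^2(\Omega)$ that are constant on each cell. Sets and
functions are identified up to $\Lb$-null sets. Every $PCR$ function on a
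rectilinear polygon fits this setting, with $G$ the grid generated by the sides
of its level sets.

An \emph{edge} is a common side of two cells. For each edge $e$ we fix an order
of its two cells and denote by $[w]_e$ the difference of the values of
$w\in PCR_G$ on them. We write $v\preceq w$ if, for every $e$, the jump $[v]_e$
is zero or has the same sign as $[w]_e$.

For a level set $F$ of $w\in PCR_G$, let $\partial F^+$ be the union of the edges
separating $F$ from cells where $w$ is lower, and $\partial F^-$ the union of
those separating it from cells where $w$ is higher. This is the \emph{signature
induced by $w$}. It is \emph{consistent}: an edge between two level sets is
positive for one of them and negative for the other.

\subsection{The anisotropic total variation}
Call $\eta\in C^1_c(\Omega,\RR)$ \emph{admissible} if $|\eta_1|\le1$ and
$|\eta_2|\le1$. For $u\in L^2(\Omega)$ set
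\[
 TV_1(u)=\sup\left\{\int_\Omega u\dv\eta\dd\Lb\colon\eta\text{ admissible}\right\}
 =|D_1u|(\Omega)+|D_2u|(\Omega),
\]
and let $\Per_1(E)=TV_1(\chi_E)$. For $w\in PCR_G$ the derivatives are carried by
the edges, and
\begin{equation}\label{tvgrid}
 TV_1(w)=\sum_e\Hd(e)\,\big|[w]_e\big| .
\end{equation}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of
$L^2(\Omega)$. The functional $TV_1$ is convex, lower semicontinuous and positively
homogeneous. We use the following standard consequences \cite{B}. Problem
\eqref{min} has a unique solution, characterized by
$(u_0-u)/\lambda\in\partial TV_1(u)$. The subdifferential is monotone, and
\begin{equation}\label{sub}
 p\in\partial TV_1(w)\iff
 \langle p,v\rangle\le TV_1(v)\text{ for all }v\in L^2(\Omega),
 \text{ with equality for }v=w .
\end{equation}
A (strong) solution of \eqref{flow} is a continuous curve
$[0,\infty[\,\to L^2(\Omega)$ that starts at $u_0$, is locally absolutely
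continuous for $t>0$, and satisfies the inclusion for almost every $t$. By
monotonicity there is at most one. The formulation by vector fields used in
\cite{LMM,M} describes the same solution.

\begin{lemma}\label{sign}
Let $w\in PCR_G$ and $p\in\partial TV_1(w)$.
\begin{itemize}
 \item[(a)] If $v\in PCR_G$ and $v\preceq w$, then $p\in\partial TV_1(v)$.
 \item[(b)] If $F$ is a level set of $w$, then
 $\int_Fp\dd\Lb=\Hd(\partial F^+)-\Hd(\partial F^-)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $v\in PCR_G$ jumps only across edges where $w$ does. By
\eqref{tvgrid}, for small $|\varepsilon|$,
\[
 TV_1(w+\varepsilon v)=TV_1(w)+\varepsilon L(v),\qquad
 L(v)=\sum_e\Hd(e)\,[v]_e\sgn[w]_e .
\]
The subgradient inequality for both signs of $\varepsilon$ gives
$\langle p,v\rangle=L(v)$. If $v\preceq w$, then $L(v)=TV_1(v)$, and (a) follows
from \eqref{sub}. The choice $v=\chi_F$ gives (b).
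\end{proof}

\section{Stretching in rectilinear geometry}\label{stretch}

Let $I\subset\mathbb R$ be an open interval such that $I\times\mathbb R$ contains
no vertical line of $G$. Take $\psi\in C_c^\infty(I)$ with $|\psi'|<1$ and put
\[
 \Phi_\pm(x_1,x_2)=(x_1\pm\psi(x_1),\,x_2).
\]
These maps are diffeomorphisms of the plane with Jacobians $1\pm\psi'(x_1)$. They
map each cell onto itself. Therefore they map $\Omega$ onto itself and leave every
function in $PCR_G$ unchanged.

\begin{lemma}\label{two}
Let $u_0\in PCR_G$, $u\in L^2(\Omega)$ and $u_\pm=u\circ\Phi_\pm^{-1}$. Then
\[\E(u_+)+\E(u_-)\le2\,\E(u).\]
\end{lemma}
\begin{proof}
Given admissible fields $\eta^+$ and $\eta^-$, define
\[
 \zeta^\pm=\big(\eta_1^\pm\circ\Phi_\pm,\ (1\pm\psi')\,\eta_2^\pm\circ\Phi_\pm\big)
 \in C^1_c(\Omega,\RR).
\]
The chain rule gives $\dv\zeta^\pm=(1\pm\psi')\,(\dv\eta^\pm)\circ\Phi_\pm$. The
field $\frac12(\zeta^++\zeta^-)$ is admissible, because the weights $1\pm\psi'$
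are positive and add up to $2$. Changing variables, we get
\[
 \int_\Omega u_+\dv\eta^+\dd\Lb+\int_\Omega u_-\dv\eta^-\dd\Lb
 =\int_\Omega u\dv(\zeta^++\zeta^-)\dd\Lb\le2\,TV_1(u).
\]
Thus $TV_1(u_+)+TV_1(u_-)\le2\,TV_1(u)$. Since $u_0\circ\Phi_\pm=u_0$, the same
change of variables gives
\[
 \int_\Omega(u_\pm-u_0)^2\dd\Lb=\int_\Omega(u-u_0)^2(1\pm\psi')\dd\Lb,
\]
and these two integrals add up to $2\|u-u_0\|^2$.
\end{proof}

\begin{thm}\label{pcr}
If $u_0\in PCR_G$, then the solution $u$ of \eqref{min} belongs to $PCR_G$.
\end{thm}
\begin{proof}
By Lemma \ref{two}, $u_+$ and $u_-$ are also minimizers. Uniqueness gives
$u_+=u$, that is, $u\circ\Phi_+=u$. Given a compact interval $K\subset I$ and any
sufficiently small $h$, we may choose $\psi$ equal to $h$ on $K$. Then
$u(x_1+h,x_2)=u(x_1,x_2)$ almost everywhere in $\Omega\cap(K\times\mathbb R)$.
Hence $D_1u=0$ in the interior of every cell. Exchanging the coordinates gives
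$D_2u=0$ there as well.
\end{proof}

\begin{remark}
The anisotropy is used only to see that $\frac12(\zeta^++\zeta^-)$ is admissible.
What matters is that the two components of a test field are constrained
separately.
\end{remark}

\section{The minimizer for a $PCR$ datum}\label{mini}

For $A\in\F(G)\cup\{\emptyset\}$, $f\in PCR_G$ and a measurable set
$E\subset\Omega\setminus A$ of positive area, define the Cheeger quotient
\[
 \J_{A,f}(E)=\frac{\Per_1(A\cup E)-\Per_1(A)-\int_Ef\dd\Lb}{\Lb(E)} .
\]
If $E$ has finite perimeter, then $\Per_1(A\cup E)-\Per_1(A)$ equals the $l^1$
perimeter of $E$ in $\Omega\setminus A$ minus the length of the interface between
$E$ and $A$. So this is the quotient used in \cite{LMM}, where the following
algorithm was introduced.
\begin{itemize}
 \item Start with $A_1=\emptyset$.
 \item If $A_k$ covers $\Omega$, stop. Otherwise let $F_k$ be the largest
 minimizer of $\J_{A_k,u_0/\lambda}$ among the sets of $\F(G)$ contained in
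 $\Omega\setminus A_k$, and put $A_{k+1}=A_k\cup F_k$. Let $\partial F_k^-$ consist
 of the edges between $F_k$ and $A_k$, and $\partial F_k^+$ of the edges between
 $F_k$ and $\Omega\setminus A_{k+1}$.
\end{itemize}

\begin{thm}\label{alg}
Let $u_0\in PCR_G$ and let $u$ solve \eqref{min}. The algorithm is well defined.
It produces the level sets $F_1,\dots,F_l$ of $u$ in decreasing order of value,
together with the signature induced by $u$, and
\begin{equation}\label{values}
 u|_{F_k}=-\lambda\J_{A_k,u_0/\lambda}(F_k)
 =\frac1{\Lb(F_k)}\left(\int_{F_k}u_0\dd\Lb
 -\lambda\big(\Hd(\partial F_k^+)-\Hd(\partial F_k^-)\big)\right).
\end{equation}
Moreover, $F_k$ is the largest minimizer of $\J_{A_k,u_0/\lambda}$ among all
measurable subsets of $\Omega\setminus A_k$ of positive area.
\end{thm}
\begin{proof}
By Theorem \ref{pcr}, $u$ takes finitely many values $c_1>\dots>c_l$. We
\emph{define} $F_k=\{u=c_k\}\in\F(G)$ and $A_k=F_1\cup\dots\cup F_{k-1}$, and check
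that the algorithm selects these sets.

Let $p=(u_0-u)/\lambda\in\partial TV_1(u)$. Since $\chi_{A_k}\preceq u$, Lemma
\ref{sign}(a) gives $\int_{A_k}p\dd\Lb=\Per_1(A_k)$ for $k=1,\dots,l+1$. For
$E\subset\Omega\setminus A_k$, we apply \eqref{sub} to $\chi_{A_k\cup E}$ and
subtract this identity:
\[
 \int_Ep\dd\Lb\le\Per_1(A_k\cup E)-\Per_1(A_k),\qquad\text{with equality for }E=F_k .
\]
Substituting the definition of $p$, we obtain
\begin{equation}\label{chain}
 -\lambda\J_{A_k,u_0/\lambda}(E)\le\frac1{\Lb(E)}\int_Eu\dd\Lb\le c_k .
\end{equation}
Both inequalities are equalities for $E=F_k$, and the second is strict unless
$E\subset F_k$. Thus $F_k$ is a minimizer and contains every other one. As it
belongs to $\F(G)$, the algorithm selects it at step $k$, by induction. The
signature is then the one induced by $u$, and the last expression in
\eqref{values} comes from Lemma \ref{sign}(b).
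\end{proof}

\section{The flow for a $PCR$ datum}\label{evol}

In this section $\Omega$ is connected; otherwise each component evolves
separately. We first show that the flow starts along a straight line, whose
direction can be read off from \eqref{min} with small $\lambda$.

\begin{lemma}\label{step}
Let $w\in PCR_G$. The set $\partial TV_1(w)$ has a unique element $p$ of least
norm, and $p\in PCR_G$. Let $T\in\,]0,\infty]$ be the first time $t>0$ at which
$[w-tp]_e=0$ for some edge with $[w]_e\ne0$. Then, for $t\ge0$,
\begin{equation}\label{line}
 p\in\partial TV_1(w-tp)\iff t\le T .
\end{equation}
If $w$ is not constant, then $T<\infty$.
\end{lemma}
\begin{proof}
Let $w_s$ solve \eqref{min} with datum $w$ and $\lambda=s$. By Theorem \ref{pcr},
$w_s\in PCR_G$. Comparison with $w$ gives $\|w_s-w\|^2\le2s\,TV_1(w)$, so we can
fix $s$ so small that $w\preceq w_s$. Put $p=(w-w_s)/s\in PCR_G$. By Lemma
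\ref{sign}(a),
\[p\in\partial TV_1(w_s)\subset\partial TV_1(w).\]
For any $q\in\partial TV_1(w)$, monotonicity gives
$\langle q-p,p\rangle=\frac1s\langle q-p,w-w_s\rangle\ge0$. Hence
$\|q\|^2\ge\|p\|^2+\|q-p\|^2$, and $p$ is the unique element of least norm.

The jumps of $w-tp$ are affine in $t$. Their signs are therefore constant on
$]0,T[$, and $s<T$ because $w\preceq w_s$. It follows that $w-tp\preceq w_s$ for
$0\le t\le T$, so $p\in\partial TV_1(w-tp)$ by Lemma \ref{sign}(a). In particular,
\begin{equation}\label{affine}
 TV_1(w-tp)=\langle p,w\rangle-t\|p\|^2\qquad\text{for }0\le t\le T .
\end{equation}
If $T<\infty$, then by \eqref{tvgrid} the left side is a convex function of $t$
with a corner at $T$. It thus exceeds the right side for all $t>T$, and
\eqref{line} follows from \eqref{sub}. If $T=\infty$, then \eqref{affine} forces
$p=0$ and $TV_1(w)=0$, so $w$ is constant.
\end{proof}

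The direction $p$ is computed by splitting each level set $Q$ of $w$ as follows.
\begin{itemize}
 \item Start with $A_1=\{w>w|_Q\}$.
 \item If $A_j$ covers $Q$, stop. Otherwise let $F_j$ be the largest minimizer of
 $\J_{A_j,0}$ among the sets of $\F(G)$ contained in $Q\setminus A_j$, and put
 $A_{j+1}=A_j\cup F_j$. Define $\partial F_j^\pm$ as in section \ref{mini}.
\end{itemize}

\begin{lemma}\label{split}
The splitting is well defined. Applied to all level sets of $w$, it gives a
partition $\Q\subset\F(G)$ of $\Omega$ with a consistent signature, and
\[
 p|_F=\frac{\Hd(\partial F^+)-\Hd(\partial F^-)}{\Lb(F)}\qquad\text{for each }F\in\Q .
\]
\end{lemma}
\begin{proof}
Take $0<s<T$ so small that the values of $w-sp$ on cells are ordered first by $w$
and then, in case of a tie, by $-p$. By \eqref{line}, $w-sp$ solves \eqref{min}
with datum $w$ and $\lambda=s$. On subsets of $Q$, the quotients $\J_{A,w/s}$ and
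$\J_{A,0}$ differ by a constant. Theorem \ref{alg} therefore shows that the
splitting produces the level sets of $w-sp$ inside $Q$, with the induced
signature. The function $p$ is constant on each of them, and Lemma \ref{sign}(b)
gives its value.
\end{proof}

\begin{thm}\label{evolution}
Let $u_0\in PCR_G$ have mean value $m$, and let $u$ solve \eqref{flow}. Then
$u(t)\in PCR_G$ for all $t\ge0$. There are times $0=t_0<\dots<t_n$ such that
$u(t)=m$ for $t\ge t_n$ and, for $0\le k<n$,
\begin{equation}\label{speed}
 u_t=-\frac{\Hd(\partial F^+)-\Hd(\partial F^-)}{\Lb(F)}
 \qquad\text{in }]t_k,t_{k+1}[\,\times F,\quad F\in\Q_k .
\end{equation}
Here $\Q_k$ and its consistent signature are obtained by splitting the level sets
of $u(t_k)$, and $t_{k+1}$ is the first later time at which a nonzero jump of
$u(t_k)$ closes. If $u_0$ is not constant, then
\begin{equation}\label{time}
 t_n\le\frac{\min\{\max u_0-m,\ m-\min u_0\}}{\kappa}
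 \le\frac{\max u_0-\min u_0}{2\kappa},\qquad
 \kappa=\min_{F\in\F(G),\,F\ne\overline\Omega}\frac{\Per_1(F)}{\Lb(F)} .
\end{equation}
\end{thm}
\begin{proof}
Put $w_0=u_0$. Given $w_k$, let $p_k$ and $T_k$ be as in Lemma \ref{step}. If $w_k$
is constant, set $n=k$ and stop. Otherwise put $t_{k+1}=t_k+T_k$,
$w_{k+1}=w_k-T_kp_k$ and
\[u(t)=w_k-(t-t_k)p_k\qquad\text{for }t_k\le t\le t_{k+1}.\]
By \eqref{line} this curve satisfies \eqref{flow}, and Lemma \ref{split} gives
\eqref{speed}.

The construction stops. Indeed, \eqref{line} shows that
$p_k\in\partial TV_1(w_{k+1})$. It also shows that $p_{k+1}\ne p_k$, since
otherwise $p_k\in\partial TV_1(w_k-tp_k)$ for some $t>T_k$. Hence
$\|p_{k+1}\|<\|p_k\|$. By Lemma \ref{sign}(a), the set $\partial TV_1(w_k)$, and
with it $p_k$, depends only on the signs of the jumps of $w_k$. So no pattern of
signs occurs twice, and there are only finitely many patterns.

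Taking $v=\pm1$ in \eqref{sub} gives $\int_\Omega p_k\dd\Lb=0$. The mean is thus
conserved and $w_n=m$. Extended by $m$ for $t\ge t_n$, the curve $u$ is the
solution of \eqref{flow}.

Finally, $M(t)=\max u(t)$ is continuous and piecewise affine. Let
$t\in\,]t_k,t_{k+1}[$ be a point where it is differentiable, and let
$F=\{u(t)=M(t)\}$, which is not all of $\Omega$. On each cell of $F$ the
nonnegative function $M-u$ vanishes at time $t$, so $u_t=M'(t)$ there. As
$\partial F^-$ is empty, Lemma \ref{sign}(b) yields
\begin{equation}\label{top}
 M'(t)=-\frac1{\Lb(F)}\int_Fp_k\dd\Lb=-\frac{\Per_1(F)}{\Lb(F)}\le-\kappa .
\end{equation}
Therefore $m\le\max u_0-\kappa t_n$. The same argument for $-u$ completes the
proof of \eqref{time}.
\end{proof}

\section{The whole plane}\label{plane}

Now let $\Omega=\RR$, and suppose that the bounded cells of $G$ fill a rectangle
$R_0$. Functions in $PCR_G\subset L^2(\RR)$ vanish outside $R_0$. We let $\F(G)$
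consist of unions of bounded cells, and sum over bounded edges in \eqref{tvgrid}.
Unlike \cite[Section 6]{LMM}, we need no assumption on the sign of $u_0$.

Lemmas \ref{two} and \ref{step} and Theorem \ref{pcr} hold with the same proofs;
the interval $I$ may be unbounded, and the only constant function is $0$. So does
Lemma \ref{sign}, with $F$ bounded in part (b).

The proof of Theorem \ref{alg} applies to every positive value $c_k$, with
competitors $E$ of finite area. Once $A_k=\{u>0\}$, the first inequality in
\eqref{chain} gives $\J_{A_k,u_0/\lambda}\ge0$. Hence the algorithm, run for as long
as some competitor has a negative quotient, produces exactly the positive level
sets of $u$ and their values. Applied to $-u_0$, it produces the negative ones,
and $u=0$ elsewhere. If $u_0\ge0$, the second run stops at once and $u\ge0$.

Accordingly, in Lemma \ref{split} we split the level sets on which $w\ge0$,
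continuing in $\{w=0\}$ only while some quotient is negative. We then do the same
for $-w$, reversing the signature. This gives all bounded level sets of $w-sp$,
and $p=0$ on the unbounded one. The construction in Theorem \ref{evolution} is
unchanged. Thus \eqref{speed} holds on the bounded members of $\Q_k$, we have
$u_t=0$ on the unbounded member, and $u(t)=0$ for $t\ge t_n$.

To bound $t_n$, let $l_1,l_2$ be the side lengths of $R_0$. The projections of a
set $F\in\F(G)$ on the two axes have lengths at least $\Lb(F)/l_2$ and
$\Lb(F)/l_1$. Hence
\[
 \frac{\Per_1(F)}{\Lb(F)}\ge\frac2{l_1}+\frac2{l_2}=\frac{\Per_1(R_0)}{\Lb(R_0)} .
\]
So \eqref{top} holds with this constant in place of $\kappa$ whenever $M(t)>0$, and
likewise for $-u$. We conclude that
\[t_n\le\frac{\Lb(R_0)}{\Per_1(R_0)}\max|u_0| .\]

\section{An example}

\begin{ex}\label{ex}
Let $\Omega=\,]-1,1[\,\times\,]0,1[$ and $u_0=\sgn x_1$, with the grid that divides
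$\Omega$ into two unit squares. Then $m=0$ and $\kappa=1$. By \eqref{speed},
$u(t)=(1-t)_+u_0$, so $t_n=1$ and both inequalities in \eqref{time} are
equalities. The bound $t_n\le\frac1{2\kappa}\max|u_0-m|$, stated in the arXiv
version of \cite[Theorem 7]{LMM}, would give $t_n\le\frac12$. By \eqref{time}, that
bound becomes correct if the factor $\frac12$ is dropped, or if $\max|u_0-m|$ is
replaced by the oscillation of $u_0$.
\end{ex}

\section{Conclusions}

The geometry enters the proof through Lemma \ref{two}. It makes the minimizer
$PCR$ before any level set has been constructed, and the Cheeger problems then
serve only to identify level sets that are already known to be polygons. The
lemma holds in every dimension: one multiplies all components of the test field
except the first by $1\pm\psi'$. It also holds for any nonnegative fidelity term
$\int_\Omega g(u,u_0)$, so Theorem \ref{pcr} extends to such problems whenever they
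have a unique minimizer of finite energy. The method is tied to the $l^1$ norm,
and we make no claim about other crystalline anisotropies.

\end{document}
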